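\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tO}{\tilde O}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{[\![\,#1\,]\!]}
\newcommand{\tle}{\trianglelefteq}
\allowdisplaybreaks

\title{Algorithms for Heavy-Tailed Covariance Estimation\\ at Every Running Time}
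\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the error of high-confidence covariance estimation for heavy-tailed data depends on the running time of the estimator. Take $n$ samples in $\R^d$ with covariance of norm at most $1$, and allow failure probability $2^{-d}$. Spectral error $O(\sqrt{d/n})$ is attainable in exponential time. Cherapanamjeri, Hopkins, Kathuria, Raghavendra and Tripuraneni attain $\tO(d^{3/4}/\sqrt n)$ in polynomial time, assuming certifiably hypercontractive $8$th moments. For every $1\le\ell\le d$ we give an estimator with running time $(nd)^{O(\ell)}$ and error
\begin{itemize}
\item $\tO\big(\sqrt{d/n}\cdot(d/\ell)^{1/6}\big)$, assuming only hypercontractive $4$th moments, with no certificate;
\item $\tO\big(\sqrt{d/n}+d/(n^3\ell)^{1/4}\big)$, under the assumption of Cherapanamjeri et al.
\end{itemize}
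We match both curves, up to logarithmic factors and for every $\ell$, with lower bounds against polynomial tests of degree $\ell$. In particular, under the second assumption the Gaussian error rate is reached, up to logarithmic factors, in time $\exp(\tO(1+d^2/n))$. The lower bounds indicate that this exponent is optimal, and that with four moments exponential time remains necessary for every polynomial sample size.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An estimator is judged by its error, by the confidence with which that error is guaranteed, and by its running time. For the covariance of a Gaussian these do not compete: from $n\ge d+k$ samples, the empirical covariance has relative spectral error $O(\sqrt{(d+k)/n})$ with probability $1-2^{-k}$. This guarantee fails when the data have only a few moments. Other estimators restore it, but they search exhaustively over directions.

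Cherapanamjeri, Hopkins, Kathuria, Raghavendra and Tripuraneni \cite{CHKRT} gave a polynomial-time estimator with a larger error, and suggested that at high confidence accuracy may be limited by computation. If so, the polynomial and exponential regimes are two ends of a curve, and one would like to know the curve.
\begin{quote}
\emph{What error can be achieved, at a given confidence, in a given amount of time?}
\end{quote}
For $k\ge d$ and the distributions of \cite{CHKRT}, we answer this question up to logarithmic factors, with lower bounds in the model of low-degree tests. For $k=d$ we also answer it assuming nothing beyond four moments.

\paragraph{Why Every Running Time?}
A polynomial-time threshold says where efficient algorithms stop, but not what it costs to go further. That cost turns out to depend sharply on the tails. With eight certifiable moments, doubling the sample size halves the exponent of the time needed for the Gaussian rate. With four moments, extra samples do not appear to reduce that exponent at all.

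\subsection{Results}

\paragraph{Three classes of distributions}
Let $X$ be a mean-zero random vector in $\R^d$ with covariance $\Sigma$, scaled so that $\|\Sigma\|\le1$, and let $\Tr\Sigma\le r$ with $r\geq 1$. We call $X$ \emph{hypercontractive} if $\E\ip{X,v}^4\le O(1)\cdot(\E\ip{X,v}^2)^2$ for all $v$. It is \emph{certifiable} if this inequality has a sum-of-squares (SoS) proof, and \emph{nice} if the analogous inequality for $8$th moments has one too. Nice distributions are those treated in \cite{CHKRT}. Throughout, $\tO$ hides powers of $\log(nd)$.

\subsubsection{Covariance Estimation}

The two ends of the curve are the following.

\begin{theorem}[\cite{AZ,OR}, refining \cite{MZ}; informal]
For hypercontractive $X$ there is an estimator, not known to be efficiently computable, with error $O(\sqrt{(r+k)/n})$ with probability $1-2^{-k}$.
\end{theorem}

\begin{theorem}[\cite{CHKRT}, Theorem 4.1; informal]\label{thm:old}
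For nice $X$ there is a polynomial-time estimator with error $\tO\big((k^{1/4}\sqrt r+\sqrt k)/\sqrt n\big)$ with probability $1-2^{-\Omega(k)}$.
\end{theorem}

For $k=r=d$ these rates are $\sqrt{d/n}$ and $d^{3/4}/\sqrt n$. We state our result in this case first.

\begin{theorem}[Main theorem, informal; see Theorem~\ref{thm:main}]\label{thm:informal}
For every $1\le \ell\le d$ there is an algorithm with running time $(nd)^{O(\ell)}$ whose output satisfies, with probability $1-2^{-d}$,
\[
\|\hat\Sigma-\Sigma\|\le
\begin{cases}
\tO\Big(\sqrt{\dfrac dn}\,\Big(\dfrac d\ell\Big)^{1/6}\Big)&\text{if $X$ is hypercontractive,}\\[3mm]
\tO\Big(\sqrt{\dfrac dn}+\dfrac{d}{n^{3/4}\,\ell^{1/4}}\Big)&\text{if $X$ is nice.}
\end{cases}
\]
\end{theorem}

The first curve starts below $d^{3/4}/\sqrt n$ and reaches the optimal rate at $\ell=d$. The second reaches it at $\ell=\lceil d^2/n\rceil$. Theorem~\ref{thm:main} covers all $k$ and $r$, and tolerates $k$ adversarially corrupted samples. Up to logarithmic factors, it is never worse than Theorem~\ref{thm:old}, even at $\ell=1$.

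\subsubsection{Roadblock to Better Tradeoffs}

The lower bound in \cite{CHKRT} concerns a subroutine of median-of-means estimators. Our estimator does not use that subroutine, and our lower bound concerns the estimation problem itself.

\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]
An estimator that beats either curve of Theorem~\ref{thm:informal} by more than logarithmic factors, where that curve is below $1$, solves a testing problem on which all polynomials of degree $\ell$ fail.
\end{theorem}

Degree $\ell$ is the usual proxy for time $\exp(\tO(\ell))$ \cite{Hop,KWB}. This is evidence of hardness, and not a lower bound against all algorithms. For certifiable and for nice distributions the match extends to every $k\ge d$. We do not obtain a match for $k\ll d$, or for $k\gg d$ without certifiability.

\subsection{Techniques}

For this overview let $k=r=d$ and suppose $\|x_i\|^2\approx d$.

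\paragraph{Deleting a few samples}
With probability $1-2^{-k}$, all but $O(k)$ samples behave like part of a typical sample. So it is enough to delete $t=O(k)$ samples in such a way that any $t$ of the others have a sum $M=\sum x_ix_i^\top$ of norm at most $B$. The error is then about $B/n$. A convex program finds the deletion, provided SoS can certify the bound $B$ on a typical sample.

\paragraph{How to certify}
Split the sample in two. A violating set and direction $u$ give sums $M,M'$ with $\ip{Mu,M'u}\approx B^2$. We remove from $M$ its component along the top eigenvectors of the population fourth moment operator, which is controlled by hypercontractivity. The remainder $Z$ behaves like a sum of orthogonal terms, with $\|Z\|_F^2\approx td^2$. Cauchy--Schwarz then suggests
\[
B^4\lesssim t\sum_j\|Zx'_j\|^2\ip{x'_j,u}^2\approx tn\|Z\|_F^2\approx t^2nd^2 .
\]

\paragraph{Gaining from degree}
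On symmetric tensors, $Z^{\otimes\ell}$ has squared Frobenius norm about $(\|Z\|_F^2/\ell+\|Z\|^2)^\ell$. Running the same argument on $\ell$-tuples of distinct samples should therefore give $B^4\lesssim t^2nd^2/\ell$, which is the bound we want.

\paragraph{One inner product per tuple}
The sum over tuples is a matrix $U$-statistic. To compare it with its mean, one must bound the terms in which some arguments are frozen at worst-case values. With heavy tails these terms are too large. Our main device is to apply Cauchy--Schwarz with a different inner product for each tuple, chosen so that all frozen terms are small by construction. The cost moves to the other factor. There we need only an SoS bound, not a matrix bound, and can use that each sample is selected at most once.

\subsection{Related Work}

\paragraph{Covariance Estimation}
Before \cite{CHKRT}, the best polynomial-time error at confidence $1-2^{-d}$ was of order $d/\sqrt n$ \cite{MiW}. Hopkins and Tiegel \cite{HT} give SoS certificates for all hypercontractive distributions, losing a factor $\sqrt d$ in the fourth moment. With \cite{KSS} this gives error $d^{1/4}\sqrt\eta$ when an $\eta$ fraction of a large polynomial number of samples is corrupted. We need a certificate that improves with $\ell$, and prove one in Lemma~\ref{lem:cert}. It uses the classical tensorization of hypercontractivity.

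\paragraph{Sparse Singular Values}
Diakonikolas, Hopkins, Pensia and Tiegel \cite{DHPT} certify sparse singular values of Gaussian and subgaussian matrices, and use this to estimate covariances to constant accuracy when $n\gg\eta^2d^{2+\gamma}+d^{1+\gamma}$, for any fixed $\gamma>0$. We follow them in reducing estimation to such a certificate.

\paragraph{Subexponential Time}
Smooth tradeoffs between time and signal strength are known for random tensors \cite{BGL,WEM} and sparse PCA \cite{DKWB}. Closest to our work, Guruswami, Hsieh and Raghavendra \cite{GHR} certify in time $\exp(\tO(d^2/n))$ that a Gaussian $d$-dimensional subspace of $\R^n$ is well spread. Passing to symmetric tensor powers and to sums over distinct indices are ideas from this line of work. Its analyses use matrices with independent light-tailed entries, which we do not have.

\paragraph{Lower Bounds}
Our testing problem is a noisy planted sparse vector, an instance of non-Gaussian component analysis \cite{DKS}. The low-degree calculation follows \cite{MaW} and \cite[Section 7.2]{DHPT}. We track the dependence on the degree, and embed the problem as a rare event of a heavy-tailed distribution.

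\section{Preliminaries}

We write $\|\cdot\|$ for Euclidean (or Hermitian) and spectral norms. We assume that $nd$ exceeds a large constant. The letter $\kappa$ denotes a factor $(\log nd)^{O(1)}$, independent of all other parameters, which may grow from one occurrence to the next. We write $a\lesssim b$ for $a\le\kappa b$. \emph{With high probability} means with probability at least $1-(nd)^{-7}$. For a set $J$, we write $w_J=\prod_{j\in J}w_j$.

\subsection{SoS Basics}

Until Section~\ref{sec:lower}, $\ell\ge2$ is a power of two. For polynomials, $f\preceq g$ means that $g-f$ is a sum of squares modulo the equations in force, with a proof of degree $O(\ell)$. For matrices, $\preceq$ is the semidefinite order. We freely use Cauchy--Schwarz, products of inequalities between sums of squares, and the fact that nonnegative binary forms are sums of squares.

For sums of squares $f,g$, write $f\tle g$ if $f^q\preceq g^q$ for some power of two $q=O(\ell)$. This relation is transitive and multiplicative, and additive up to a factor $2$. It also allows cancellation: $f^2\tle fg$ implies $f\tle g$, because $f^qg^q\preceq(f^{2q}+g^{2q})/2$. Hence, for a matrix $A$ of polynomials and a sum of squares $\beta$,
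\begin{equation}\label{eq:transpose}
\|Av\|^2\tle\beta\|v\|^2\quad\Longrightarrow\quad\|A^\top z\|^2\tle\beta\|z\|^2 ,
\end{equation}
where $v,z$ are indeterminates. Indeed $\|A^\top z\|^4\preceq\|z\|^2\|AA^\top z\|^2\tle\beta\|z\|^2\|A^\top z\|^2$.

We apply these rules a bounded number of times. So we can fix a power of two $m=O(\ell)$ such that $\ell$ and every exponent $q$ that occurs divide $m/2$. All pseudoexpectations $\pE$ have degree $C\ell$ for a large constant $C$. For a polynomial $f$ of bounded degree, which may depend on auxiliary random variables, put
\[
\pn f=(\E\,\pE f^m)^{1/m},
\]
where $\E$ is over the auxiliary variables only. This is a seminorm, by the convexity inequality for the binary form $(a+b)^m$. If $f\tle g$ then $\pn f\le\pn g$. By Cauchy--Schwarz, $(\E\pE(fg)^j)^{1/j}\le\pn f\pn g$ whenever $j$ divides $m/2$.

\begin{lemma}\label{lem:gauss}
If $\|Av\|^2\tle\beta\|v\|^2$ and $g$ is a standard Gaussian vector independent of $A$ and $\beta$, then $\pn{\|Ag\|^2}\le2\pn{\|A\|_F^2}+4m\pn\beta$.
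\end{lemma}
\begin{proof}
Let $g'$ be an independent copy of $g$. By Jensen's inequality and rotation invariance,
\[
\pn{\|Ag\|^2-\|A\|_F^2}\le\pn{\|Ag\|^2-\|Ag'\|^2}=2\pn{\ip{Ag,Ag'}}.
\]
Averaging over $g'$ and using \eqref{eq:transpose} bounds the right side by
$2\sqrt m\,(\E\pE\|A^\top Ag\|^m)^{1/m}\le2(m\pn\beta\pn{\|Ag\|^2})^{1/2}$. Now rearrange.
\end{proof}

\subsection{Hypercontractive Distributions}

\begin{definition}\label{def:classes}
Fix a constant $L$. A mean-zero random vector $X$ is \emph{hypercontractive} if $\E\ip{X,v}^4\le L(\E\ip{X,v}^2)^2$ for all $v$. It is \emph{certifiable} if this holds with $\preceq$ in place of $\le$. It is \emph{nice} if in addition $\E\ip{X,v}^8\preceq L^2(\E\ip{X,v}^2)^4$.
\end{definition}

\subsection{Symmetric Tensors and Random Matrices}

Let $\Pi$ be the orthogonal projection onto symmetric tensors, and let $\bigodot_jv_j=\Pi\bigotimes_jv_j$. For vectors $v_1,\dots,v_p$ and a standard Gaussian vector $g$,
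\begin{equation}\label{eq:sym}
\Big\|\bigodot_jv_j\Big\|^2\le\frac1{p!}\Big\|\sum_jv_jv_j^\top\Big\|^p,\qquad
\Big\|\bigodot_jv_j\Big\|^2\preceq\frac1{p!}\,\E_g\prod_j|\ip{g,v_j}|^2 .
\end{equation}
The first bound, for real vectors, holds because $\bigodot v_j=V^{\otimes p}\bigodot e_j$, where $V$ has columns $v_j$, and $\|\bigodot e_j\|^2=1/p!$. The second holds because $p!\|\bigodot v_j\|^2$ is the squared norm of the top Hermite component of $\prod_j\ip{g,v_j}$. We also use the identity
\begin{equation}\label{eq:support}
\Big(\sum_ib_i\Big)^p=\sum_{1\le|I|\le p}\frac{p!}{(p-|I|)!}\;b_I\int_{[0,1]^I}\Big(\sum_{i\in I}\xi_ib_i\Big)^{p-|I|}d\xi .
\end{equation}
The $I$th term is an iterated finite difference, and collects the monomials with support exactly $I$.

The next two lemmas are proved in Appendix~\ref{app}. The case $s=1$ of the first is a form of the matrix Chernoff bound.

\begin{lemma}\label{lem:chernoff}
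Let $x_1,\dots,x_n$ be i.i.d.\ and $1\le s\le n$. Let $h$ be a symmetric function of $s$ arguments whose values are positive semidefinite matrices of size $(nd)^{O(s)}$. Suppose that for each $0\le p\le s$, whatever values are given to $p$ arguments, the expectation of $h$ over the others is $\preceq\mathcal K_p$. Then with probability $1-(nd)^{-10}$,
\[
\sum_{|J|=s}h(x_J)\preceq\kappa^s\sum_{p=0}^s(n/s)^{s-p}\,\mathcal K_p .
\]
\end{lemma}

\begin{lemma}\label{lem:few}
Let $x_1,\dots,x_n$ be i.i.d.\ with $\|x\|^2\le R$ and $\E\ip{x,v}^4\le\|v\|^4$ for all $v$. With high probability, $\|\sum_{i\in I}x_ix_i^\top\|\lesssim R+\sqrt{n|I|}$ for every $I\subseteq[n]$.
\end{lemma}

\section{Degree-$O(\ell)$ SoS for Sparse Subsamples}\label{sec:sos}

This section bounds the expected value of the relaxation on which the estimator is built.

\paragraph{Setup}
Fix an integer $t\ge\ell$ and a number $B>0$. For vectors $x_1,\dots,x_n$ let $M(w)=\sum_iw_ix_ix_i^\top$, and consider the equations
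\begin{equation}\label{eq:axioms}
w_i^2=w_i,\qquad\|u\|^2=1,\qquad\sum_iw_i+\|\sigma\|^2=t,\qquad M(w)+SS^\top=B\cdot\Id .
\end{equation}
The slack vector $\sigma$ and slack matrix $S$ may have any number of entries and columns. They give $\sum w_i\preceq t$ and $\ip{v,M(w)v}\preceq B\|v\|^2$. By \eqref{eq:transpose}, also $\|M(w)v\|^2\tle B^2\|v\|^2$.

Let $\sdp_B(x_1,\dots,x_n)$ be the supremum of $\pE\ip{u,M(w)u}$ subject to \eqref{eq:axioms}. Terms can be moved into the slack, so the equations are inherited by subfamilies. Thus $\sdp_B$ is monotone and subadditive in the family of vectors, and ignores zero vectors.

For a random vector $x$, put $T(v,v')=\E\ip{x,v}^2\ip{x,v'}^2$ and $T(v)=T(v,v)$. Assume that for some $R,r,K\ge1$,
\begin{equation}\label{eq:hyp}
\|x\|^2\le R,\qquad\E\|x\|^4\le r^2,\qquad T(v)\le\|v\|^4\ \ \forall v\in\R^d,\qquad T(v)^{16\ell}\preceq(K\|v\|^4)^{16\ell}.
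\end{equation}
So the true fourth moment is at most $1$, while SoS is only assumed to prove the bound $K$. Since $T(v,v')^2\preceq T(v)T(v')$, we have $T(v,v')\tle K\|v\|^2\|v'\|^2$. Define
\[
B_0=\sqrt{nK(t+r+\ell K^2)}+RK+\Big(\frac{t(t+r)nR^2}{\ell}\Big)^{1/4}+R\Big(\frac t\ell\Big)^{1/3}.
\]

\begin{lemma}[Main lemma]\label{lem:main}
Let $x_1,\dots,x_n$ be i.i.d.\ and satisfy \eqref{eq:hyp}. If $B\ge\kappa B_0$ for a large enough $\kappa$, then $\E\sdp_B(x_1,\dots,x_n)\le B/\log^2(nd)$.
\end{lemma}

Raising $R$ to $\sqrt{\ell nK}$ changes $B_0$ by at most a constant factor, because $\ell\le t$. So we assume from now on that
\begin{equation}\label{eq:R}
\ell nK\le R^2 .
\end{equation}
We deduce Lemma~\ref{lem:main} from a statement about two independent samples $x_1,\dots,x_n$ and $x'_1,\dots,x'_n$. Primes mark objects built from the second.

\begin{lemma}[Cross term]\label{lem:cross}
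Let $B\ge B_0$. With probability $1-(nd)^{-5}$ the following holds. If under $\pE$ both $(w,u)$ and $(w',u)$ satisfy \eqref{eq:axioms} for their respective samples, then $\big(\pE\ip{M(w)u,M'(w')u}\big)^2\lesssim B_0B^3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $I\subseteq[n]$ be uniformly random, and let $M_I$ be the part of $M(w)$ indexed by $I$. Then
\[
\ip{u,M(w)u}^2\preceq\|M(w)u\|^2=\sum_iw_i\|x_i\|^2\ip{x_i,u}^2+4\,\E_I\ip{M_Iu,M_{I^c}u}.
\]
The first sum is $\preceq RB$. For fixed $I$, pad both parts to size $n$ with fresh samples of weight zero, and apply Lemma~\ref{lem:cross}. When it fails, the cross term still has pseudoexpectation at most $B^2$. Hence $\E\sdp_B^2\le RB+\kappa B_0^{1/2}B^{3/2}+4(nd)^{-5}B^2$, which suffices.
\end{proof}

\subsection{Removing the Top of the Fourth Moment}

Let $\mathcal T$ be the operator $A\mapsto\E\ip{A,xx^\top}xx^\top$ on matrices. Let $\mu=R/\sqrt n$, and let $Q$ project onto the eigenvectors of $\mathcal T$ with eigenvalue above $\mu$. Split $xx^\top$ into the symmetric matrices
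\[
H_x=Q(xx^\top),\qquad Z_x=xx^\top-H_x .
\]
Write $H_i,Z_i$ for their values at $x_i$, and $H(w)=\sum w_iH_i$, $Z(w)=\sum w_iZ_i$.

\begin{lemma}\label{lem:split}
Statements (a) and (b) always hold. Statements (c)--(e) hold for both samples with probability $1-(nd)^{-6}$.
\begin{itemize}
\item[(a)] $\|Z_x\|_F\le R$, $\|H_x\|_F\le R$ and $\|H_x\|^2\le n$.
\item[(b)] $\E\ip{A,Z_x}^2\le\mu\|A\|_F^2$ for all $A$, and $\E\ip{v,Z_xv'}^2\preceq T(v,v')$.
\item[(c)] $\sum_i\ip{v,H_iv'}^2\preceq\kappa nT(v,v')$.
\item[(d)] If $|I|\le m$ and $\xi\in[-1,1]^I$, then $\|\sum_Ix_ix_i^\top\|\lesssim R$ and $\|\sum_I\xi_iZ_i\|\lesssim R$.
\item[(e)] $\|H(w)v\|^2\tle\kappa ntK\|v\|^2$ and $\|Z(w)v\|^2\tle\kappa B^2\|v\|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The Frobenius bounds in (a) hold because $Q$ is an orthogonal projection. Also $\mu\|H_x\|_F^2\le T(x)\le R^2$, so $\|H_x\|_F^2\le n\mu$. For unit $v$ we have $\mu\|Q(vv^\top)\|_F^2\le T(v)\le1$. Hence $\ip{v,H_xv}^2\le\|H_x\|_F^2/\mu\le n$.

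The second moment operator of $Z_x$ is $(\Id-Q)\mathcal T$, which gives (b). The operator $A\mapsto\ip{A,H_x}H_x$ has mean $Q\mathcal T$, and is always $\preceq n\mu Q\preceq n\mathcal T$. So (c) follows from Lemma~\ref{lem:chernoff}.

Lemma~\ref{lem:few} and \eqref{eq:R} give the first part of (d). By (c), $\|\sum_I\xi_iH_i\|\lesssim\sqrt{mn}\lesssim R$, which gives the second.

For (e), apply \eqref{eq:transpose} to the map $v'\mapsto(\ip{v',H_iv})_i$ with $\beta=\kappa nK\|v\|^2$, and use $\|w\|^2\preceq t$. Finally $Z(w)=M(w)-H(w)$ and $ntK\le B^2$.
\end{proof}

\subsection{Cauchy--Schwarz on Tuples}

For $s\ge0$ let $\mathbf m_s=(w^\alpha)_{|\alpha|=s}\otimes u^{\otimes s}$, where $\alpha$ runs over multi-indices. It takes values in the tensor product $\mathcal H_s$ of a coordinate space with the symmetric $s$-tensors, and as $w,u$ range over real vectors it spans $\mathcal H_s$. For $J\subseteq[n]$ with $|J|=s$, define the matrix $C_J$ by the formal identity
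\[
C_J\mathbf m_s=\psi_J:=\bigodot_{j\in J}Z(w)Z'_ju .
\]
It depends only on the first sample and on $(x'_j)_{j\in J}$. Put $\tau_p=(nR^2)^p/p!$, and define an operator on symmetric $s$-tensors by
\[
W_J=\sum_{P\subseteq J}\tau_{|P|}^{-1}\;\Pi\,(C_PC_P^\top\otimes\Id)\,\Pi .
\]
The term $P=\emptyset$ is the identity, so $W_J$ is invertible. The two factors in our Cauchy--Schwarz step will be
\[
\mathcal F_s=\sum_{|J|=s}w'_J\ip{u^{\otimes s},W_Ju^{\otimes s}},\qquad
\mathcal G_s=\sum_{|J|=s}\ip{\psi_J,W_J^{-1}\psi_J}.
\]
The next two lemmas assume the event of Lemma~\ref{lem:split}, together with a few more events of high probability named in their proofs.

\begin{lemma}\label{lem:G}
There is a random sum of squares $G$ such that $\mathcal G_s\preceq\kappa^s\,\E G^s/s!^2$ for all $s\le\ell$, and $\pn G\lesssim n(tR^2+\ell KB^2)$.
\end{lemma}

\begin{lemma}\label{lem:F}
There is a random sum of squares $F$ such that $\mathcal F_s\preceq\kappa^s\,\E F^s/s!$ for all $s\le\ell$, and $\pn F\lesssim t+r+RB/n$.
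\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Let $Y=\ip{Z(w)u,Z'(w')u}$. Then
\[
\ip{M(w)u,M'(w')u}=Y+\ip{H(w)u,M'(w')u}+\ip{Z(w)u,H'(w')u}.
\]
By Lemma~\ref{lem:split}(e), the last two terms have pseudoexpectation $\lesssim\sqrt{ntK}\,B\le B_0B$ in absolute value.

Write $Y=\sum_jw'_jc_j$ with $c_j=\ip{Z(w)u,Z'_ju}$, and note that $c_J=\ip{u^{\otimes s},\psi_J}$ when $|J|=s$. By \eqref{eq:support} and $w_j'^2=w'_j$,
\[
Y^\ell=\sum_{s=1}^\ell\sum_{|J|=s}w'_J\,h_J\ip{u^{\otimes s},\psi_J},\qquad
h_J=\frac{\ell!}{(\ell-s)!}\int_{[0,1]^J}\Big(\sum_{j\in J}\xi_jc_j\Big)^{\ell-s}d\xi .
\]
By Lemma~\ref{lem:split}(d), $h_J^2\preceq\ell^{2s}(\kappa R^2\|Z(w)u\|^2)^{\ell-s}$. Apply Cauchy--Schwarz to the vectors $w'_Jh_JW_J^{1/2}u^{\otimes s}$ and $W_J^{-1/2}\psi_J$:
\[
Y^{2\ell}\preceq\ell\sum_{s=1}^\ell\ell^{2s}\big(\kappa R^2\|Z(w)u\|^2\big)^{\ell-s}\mathcal F_s\mathcal G_s .
\]
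Take $F$ and $G$ independent. Since $\ell^s/s!\le e^\ell$, we have $\ell^{2s}/s!^3\le e^{3\ell}\ell^{-s}$. Therefore
\[
Y^{2\ell}\preceq\kappa^\ell\,\E\big(R^2\|Z(w)u\|^2+FG/\ell\big)^\ell ,
\]
and so
\[
(\pE Y)^2\lesssim R^2B^2+\frac{\pn F\pn G}{\ell}
\lesssim R^2B^2+\big(n(t+r)+RB\big)\Big(\frac{tR^2}{\ell}+KB^2\Big).
\]
After expanding, each term is at most $B_0^aB^{4-a}$ for some $1\le a\le4$, hence at most $B_0B^3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:G}}

Let $\iota_p:\mathcal H_s\to\mathcal H_p\otimes\mathcal H_{s-p}$ be the linear map with $\iota_p\mathbf m_s=\mathbf m_p\otimes\mathbf m_{s-p}$. For $P\subseteq J$ with $|P|=p$, let $D=\Pi(C_P\otimes\Id)$. Then $C_J=D(\Id\otimes C_{J\setminus P})\iota_p$. Since $W_J\succeq DD^\top/\tau_p$, we have $D^\top W_J^{-1}D\preceq\tau_p\Id$. Hence
\[
C_J^\top W_J^{-1}C_J\preceq\tau_p\;\iota_p^\top\big(\Id\otimes C_{J\setminus P}^\top C_{J\setminus P}\big)\iota_p .
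\]
The right side does not depend on the samples indexed by $P$. So Lemma~\ref{lem:chernoff} applies to the second sample, conditionally on the first. Evaluating the resulting matrix inequality at $\mathbf m_s$ gives
\[
\mathcal G_s\preceq\kappa^s\sum_{p+q=s}(n/s)^q\,\tau_p\|\mathbf m_p\|^2\;\E\Big\|\bigodot_{a\le q}Z(w)Z_{z_a}u\Big\|^2,
\]
where $z_1,\dots,z_q$ are fresh copies of $x$. Modulo \eqref{eq:axioms},
\[
\|\mathbf m_p\|^2=\binom{\sum_iw_i+p-1}{p}\preceq\frac{(2t)^p}{p!}.
\]
By \eqref{eq:sym}, the last expectation is $\preceq\E_g\Gamma^q/q!$, where $\Gamma=\E_x\ip{g,Z(w)Z_xu}^2$. Now use $s^{-q}\le1/q!$ and $1/(p!\,q!)\le2^s/s!$. This proves the first claim, with $G=n(tR^2+\Gamma)$.

It remains to show that $\pn\Gamma\lesssim tR^2+\ell KB^2$. We have $\Gamma=\|Ag\|^2$, where $A$ maps $v$ to the function $x\mapsto\ip{Z(w)v,Z_xu}$, in the finite-dimensional space of quadratic functions with the $L_2$ norm. By Lemma~\ref{lem:split}(b) and (e),
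\[
\|Av\|^2\preceq T(Z(w)v,u)\tle\kappa KB^2\|v\|^2 .
\]
By Lemma~\ref{lem:gauss} it is now enough to prove $\|A\|_F^2\preceq\kappa tR^2$.

Let $A_i$ map $v$ to the vector-valued function $x\mapsto Z_iZ_xv$, again with the $L_2$ norm. Then
\[
\|A\|_F^2=\Big\|\sum_iw_iA_iu\Big\|^2\preceq t\,\Big\|\sum_iA_iA_i^\top\Big\| .
\]
For unit $v$, $\|A_iv\|^2\le\sum_aT(Z_ie_a,v)\le\|Z_i\|_F^2\le R^2$. For a vector-valued function $f$, the $a$th coordinate of $A_i^\top f$ is $\ip{Z_i,\E_xZ_xe_af(x)^\top}$. We use the first bound in Lemma~\ref{lem:split}(b), and then its adjoint:
\[
\E_{x_i}\|A_i^\top f\|^2\le\mu\sum_a\big\|\E_xZ_xe_af(x)^\top\big\|_F^2=\mu\sum_c\big\|\E_xf_c(x)Z_x\big\|_F^2\le\mu^2\,\E\|f(x)\|^2 .
\]
By Lemma~\ref{lem:chernoff}, $\|\sum_iA_iA_i^\top\|\lesssim n\mu^2+R^2=2R^2$ with high probability.\qed

\subsection{Proof of Lemma~\ref{lem:F}}

Let $\zeta_1,\dots,\zeta_n$ be independent and uniform on the complex unit circle, and let $\theta=\operatorname{Re}\zeta$. We need the following moment bound, which is proved at the end of this subsection.

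\begin{lemma}\label{lem:phase}
With high probability, $\E_\theta\ip{v,Z(\theta)u}^m\preceq(\kappa R^2\|v\|^2)^{m/2}$.
\end{lemma}

\paragraph{Reduction to one random polynomial}
Let $y=Z(\zeta)u$ and $|P|=p$. The vector $C_P^\top u^{\otimes p}$ lists the coefficients of the polynomial $(\zeta,v)\mapsto\prod_{j\in P}\ip{Z'_jy,v}$. The monomials $\zeta^\alpha$ are orthonormal, so
\[
\|C_P^\top u^{\otimes p}\|^2=\E_\zeta\Big\|\bigodot_{j\in P}Z'_jy\Big\|^2 .
\]
Substitute $Z'_jy=\ip{x'_j,y}x'_j-H'_jy$ and expand into $2^p$ terms. Apply the first bound of \eqref{eq:sym}, with Lemma~\ref{lem:split}(d), to the factors $x'_j$, and the second bound to the factors $H'_jy$. This gives
\[
\Big\|\bigodot_{j\in P}Z'_jy\Big\|^2\preceq\kappa^p\sum_{P=P_1\sqcup P_2}\frac1{|P_1|!\,|P_2|!}\prod_{j\in P_1}R|\ip{x'_j,y}|^2\;\E_g\prod_{j\in P_2}|\ip{g,H'_jy}|^2 .
\]
Multiply by $w'_P$ and sum over $P$. Summing over $P_1$ and $P_2$ separately yields another factor $1/(|P_1|!\,|P_2|!)$. Thus
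\[
\sum_{|P|=p}w'_P\|C_P^\top u^{\otimes p}\|^2\preceq\frac{\kappa^p}{p!^2}\,\E\Lambda^p,\qquad
\Lambda=\sum_jw'_j\Big(R|\ip{x'_j,y}|^2+|\ip{g,H'_jy}|^2\Big).
\]
For fixed $P$ we have $\sum_{J\supseteq P}w'_{J\setminus P}\preceq t^{s-p}/(s-p)!$. The binomial theorem now proves the first claim, with $F=t+\Lambda/(nR^2)$.

It remains to show that $\pn\Lambda\lesssim R^2(n(t+r)+RB)$. The real and imaginary parts of $y$ contribute additively to $\Lambda$ and have the same law. So from now on let $y=Z(\theta)u$.

\paragraph{Averaging over $g$}
Define $A$ by $Av=\big(Rv,\ (\sqrt R\,w'_j\ip{x'_j,v})_j,\ (w'_jH'_jv)_j\big)$. Then
\[
A^\top A=R^2\Id+\sum_jw'_jN_j,\qquad N_j=R\,x'_jx_j'^\top+H_j'^2,\qquad\Tr N_j\le2R^2 .
\]
Also $\|Av\|^2\preceq\beta\|v\|^2$ with $\beta=R^2+RB+tn$. By Lemma~\ref{lem:split}(c),
\[
\sum_jw'_j\ip{v,H'_jy}^2\tle\kappa nK\|y\|^2\|v\|^2 .
\]
So Lemma~\ref{lem:gauss} and \eqref{eq:R} give $\pn\Lambda\lesssim\pn{\|Ay\|^2}$.

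\paragraph{Averaging over $\theta$}
Let $y^\circ=Z(\theta^\circ)u$ for an independent copy $\theta^\circ$. We apply the decoupling inequality to the off-diagonal part of the quadratic form $\theta\mapsto\|Ay\|^2$. (See \cite[Theorem 6.1.1 and Remark 6.1.3]{Ver}; the proof uses only Jensen's inequality, so it applies to any seminorm.) This gives
\[
\pn{\|Ay\|^2}\le\pn{\Xi}+4\pn{\ip{y,A^\top Ay^\circ}},\qquad\Xi=\sum_i\|AZ_iu\|^2 .
\]
By Lemma~\ref{lem:phase} and \eqref{eq:transpose}, the last term is $\lesssim R\,(\beta\pn{\|Ay\|^2})^{1/2}$. Rearranging, $\pn{\|Ay\|^2}\lesssim\pn\Xi+R^2\beta$. Since $R\le B$, it is enough to prove
\begin{equation}\label{eq:diag}
\Xi\preceq\kappa R^2\big(n(t+r)+R^2\big).
\end{equation}

\paragraph{The diagonal}
We have $\Xi\preceq2\sum_i\|AH_iu\|^2+2\sum_i\|Ax_i\|^2\ip{x_i,u}^2$. For a fixed matrix $N\succeq0$, hypercontractivity gives $\E\ip{x,Nx}xx^\top\preceq(\Tr N)\Id$. Also $\E\|x\|^2xx^\top\preceq r\,\Id$. By Lemma~\ref{lem:split}(c), the first sum is therefore $\preceq\kappa nR^2(r+t)$.

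For the second sum, write $\ip{x_i,N_jx_i}=a_{ij}+b_{ij}$, where
\[
b_{ij}=R\ip{x_i,x'_j}^2\,\mathbf 1[\ip{x_i,x'_j}^2>n].
\]
Then $0\le a_{ij}\le2nR$ by Lemma~\ref{lem:split}(a). Moreover $b_{ij}\le R^2\|x_i\|^2$ and $\E_{x'_j}b_{ij}\le R\|x_i\|^4/n\le R^2\|x_i\|^2/n$. By Lemma~\ref{lem:chernoff}, with high probability, for all $j$ and $i$ respectively,
\[
\Big\|\sum_ia_{ij}x_ix_i^\top\Big\|\lesssim nR^2,\qquad\sum_jb_{ij}\lesssim R^2\|x_i\|^2,\qquad\text{and}\qquad\Big\|\sum_i\|x_i\|^2x_ix_i^\top\Big\|\lesssim nr+R^2 .
\]
Use $\sum_jw'_j\preceq t$ for the terms $a_{ij}$, and $w'_j\preceq1$ for the terms $b_{ij}$. The second sum is then $\preceq\kappa(tnR^2+R^2(nr+R^2))$. This proves \eqref{eq:diag}, and with it Lemma~\ref{lem:F}.\qed

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $p=m/2$. We may replace $\theta$ by $\zeta$, and treat $H(\zeta)$ and $M(\zeta)$ separately. For real $c_i$, comparing coefficients gives $\E|\sum\zeta_ic_i|^{2p}\preceq p!(\sum c_i^2)^p$. By Lemma~\ref{lem:split}(c), the contribution of $H(\zeta)$ is $\preceq(\kappa pnT(u,v))^p$.

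Now let $c_i=\ip{x_i,u}\ip{x_i,v}$ and apply \eqref{eq:support} to $b_i=\zeta_ic_i$. Terms with different supports are orthogonal. By Lemma~\ref{lem:split}(d), $|\sum_I\xi_i\zeta_ic_i|^2\preceq\kappa R^2\|v\|^2$. Hence
\[
\E\Big|\sum_i\zeta_ic_i\Big|^{2p}\preceq\sum_{s=1}^pp^{2s}(\kappa R^2\|v\|^2)^{p-s}\sum_{|I|=s}c_I^2 .
\]
Here $c_I=\ip{\phi_I\otimes\phi_I,u^{\otimes s}\otimes v^{\otimes s}}$ with $\phi_I=\bigodot_Ix_i$. Apply Lemma~\ref{lem:chernoff} to
\[
h(x_I)=(\phi_I\phi_I^\top)^{\otimes2}\cdot\mathbf 1\Big[\Big\|\sum_Ix_ix_i^\top\Big\|\le\kappa R\Big],
\]
with $\kappa$ as in Lemma~\ref{lem:split}(d), so that the indicator equals $1$ on the sample. Where the indicator is $1$, every $P\subseteq I$ of size $a$ has $\phi_P\phi_P^\top\preceq((\kappa R)^a/a!)\,\Id$ by \eqref{eq:sym}. Also $\phi_I=\Pi(\phi_P\otimes\phi_{I\setminus P})$. Averaging over the samples outside $P$, the lemma gives
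\[
\sum_{|I|=s}c_I^2\preceq\kappa^s\sum_{a=0}^s\frac{(R^2\|v\|^2)^a}{a!^2}\Big(\frac ns\,T(u,v)\Big)^{s-a}.
\]
Since $p^a/a!\le e^p$ and $(p/s)^{s-a}\le e^p$, the contribution of $M(\zeta)$ is $\preceq\kappa^p(R^2\|v\|^2+pnT(u,v))^p$. Finally $pnT(u,v)\tle pnK\|v\|^2\preceq\kappa R^2\|v\|^2$ by \eqref{eq:R}.
\end{proof}

\subsection{A Certificate for Every Hypercontractive Distribution}

\begin{lemma}\label{lem:cert}
Suppose $T(v)\le\ip{v,Vv}^2$ for all $v\in\R^d$, where $0\preceq V\preceq\Id$ and $\Tr V\le r$. Then the last condition in \eqref{eq:hyp} holds with $K=(e(1+r/\ell))^{1/3}$.
\end{lemma}
\begin{proof}
Call a random vector $y$ \emph{tame} if $\E\ip{y,a}^4\le\|a\|^4$ for all $a$. For tame $y$, Minkowski's inequality gives $\E\|Ay\|^4\le\|A\|_F^4$. It follows that tensor products of independent tame vectors are tame.

We can write $x=V^{1/2}y$ with $y$ tame. Let $\phi=\bigodot_{i\le\ell}x_i$ for independent copies $x_i$. Then $\phi$ is tame. Writing $\Pi$ as an average of permutations and counting cycles,
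\[
(\E\|\phi\|^4)^{1/2}\le\Tr(\Pi V^{\otimes\ell})\le\frac{r(r+1)\cdots(r+\ell-1)}{\ell!}\le K^{3\ell}=:D .
\]
Let $U=\E\phi^{\otimes4}$. For an independent copy $\phi'$ we have $\|U\|^2=\E\ip{\phi,\phi'}^4\le\E\|\phi\|^4\le D^2$.

For a vector of indeterminates $a$, put $f(a)=\E\ip{\phi,a}^4$ and $b=\E\ip{\phi,a}^3\phi$. Cauchy--Schwarz gives
\[
f(a)^2=\ip{a,b}^2\preceq\|a\|^2\|b\|^2,\qquad\|b\|^8=\big(\E\ip{\phi,a}^3\ip{\phi,b}\big)^4\preceq f(a)^3f(b).
\]
Let $\Phi$ be the tensor product of four independent copies of $\phi$. Then $f(b)=\E\ip{U,\Phi}\ip{\Phi,a^{\otimes4}}^3$. Since $\Phi$ is tame, $\E\ip{U,\Phi}^2\Phi\Phi^\top\preceq D^2\Id$. So Cauchy--Schwarz gives $f(b)^2\preceq D^2\|a\|^8f(a)^4$. With $g=D^{1/3}\|a\|^4$, these three inequalities combine to
\[
f(a)^{16}\preceq g^6f(a)^{10}\preceq\tfrac38g^{16}+\tfrac58f(a)^{16}.
\]
Hence $f(a)^{16}\preceq g^{16}$. Substitute $a=v^{\otimes\ell}$, for which $f(a)=T(v)^\ell$.
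\end{proof}

\section{Covariance Estimation}

\begin{theorem}\label{thm:main}
Let $X$ have covariance $\Sigma$ with $\|\Sigma\|\le1$ and $\Tr\Sigma\le r$, where $r\geq1$. For integers $k,\ell\ge1$ put $\Delta=k(k+r)r^2/(n^3\ell)$ and
\[
\e=\begin{cases}
\sqrt{(r+k)/n}\cdot(1+r/\ell)^{1/6}&\text{if $X$ is hypercontractive,}\\
\sqrt{(r+k)/n}+\Delta^{1/6}&\text{if $X$ is certifiable,}\\
\sqrt{(r+k)/n}+\Delta^{1/4}&\text{if $X$ is nice.}
\end{cases}
\]
There is an algorithm which, given $k,\ell,r,L$, the class of $X$, and $n$ i.i.d.\ samples, runs in time $(nd)^{O(\ell)}$ and returns $\hat\Sigma$ with $\|\hat\Sigma-\Sigma\|\le\tO(\e)$ with probability at least $1-2^{-k}$. This remains true if an adversary replaces any $k$ of the samples.
\end{theorem}

We make some reductions first. If $\e\ge1$, or if $nd$ is bounded by a constant, return $0$. In the first case of the theorem we may assume $k\ge r$. Lowering $\ell$ to $k$ changes $\e$ by at most a constant factor. So we may assume that $\ell$ is a power of two with $2\le\ell\le2k$. Dividing $X$ by $L^{1/4}$, we may assume
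\[
\E\ip{X,v}^4\le\|v\|^4,\qquad\E\|X\|^4\le r^2 ,
\]
and for nice $X$ also $\E\ip{X,v}^8\preceq\|v\|^8$ and $\E\|X\|^8\le r^4$. The bounds on $\|X\|$ follow from Minkowski's inequality.

Set $t=8k$ and $B=\kappa n\e$ for a large enough $\kappa$. Set $R_0=r\e^{-1/3}$ in the nice case and $R_0=r/\e$ otherwise. Note that $R_0\le n\e$. Let $x=X\,\mathbf 1[\|X\|^2\le R_0]$. By the inequalities of H\"older and Markov, in each case
\begin{equation}\label{eq:bias}
\|\E xx^\top-\E XX^\top\|\le\e .
\end{equation}

\begin{algorithm}\label{alg}
Replace every input of squared norm above $R_0$ by $0$, obtaining $y_1,\dots,y_n$.
\begin{enumerate}
\item For $\omega\in[0,1]^n$, let $\val(\omega)$ be the maximum of $\pE\sum_i\omega_iw_i\ip{y_i,u}^2$ over pseudoexpectations satisfying \eqref{eq:axioms} for $y_1,\dots,y_n$, with $\sigma$ a scalar and $S$ a $d\times d$ matrix.
\item Minimize $\val(\omega)$ subject to $\sum_i(1-\omega_i)\le4k$.
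\item Return $\frac1n\sum_{i\in I}y_iy_i^\top$, where $I=\{i:\omega_i\ge1/2\}$.
\end{enumerate}
\end{algorithm}

The function $\val$ is convex, and is the value of a semidefinite program of size $(nd)^{O(\ell)}$. This gives the running time. As usual we suppress the accuracy of the convex solver. The analysis has two steps: a typical sample is certified, and this implies accuracy with probability $1-2^{-k}$.

\subsection{Certifying a Typical Sample}

\begin{lemma}\label{lem:typical}
If $x_1,\dots,x_n$ are i.i.d.\ copies of $x$, then $\E\sdp_B(x_1,\dots,x_n)\le B/16$.
\end{lemma}
\begin{proof}
Truncation subtracts a sum of squares from the fourth moment, so it preserves certificates. In the first two cases of Theorem~\ref{thm:main}, therefore, \eqref{eq:hyp} holds with $R=r/\e$. We can take $K=1$ if $X$ is certifiable, and $K=O((1+r/\ell)^{1/3})$ in general by Lemma~\ref{lem:cert}. In both cases
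\[
K(k+r)/n=O(\e^2),\qquad\Delta=O(\e^6),\qquad\ell K^2=O(k+r).
\]
Up to constants, the four terms of $B_0$ are at most $n\e$, $rK/\e$, $n(\Delta/\e^2)^{1/4}$ and $n\Delta^{1/3}/\e$. Each is $O(n\e)$, so Lemma~\ref{lem:main} applies.

For nice $X$ we split by norm. For powers of two $1\le\rho\le2\e^{-1/3}$, let $E_\rho$ be the event $\rho r/2<\|x\|^2\le\rho r$, omitting the lower limit when $\rho=1$. Then $\Pr(E_\rho)\le16\rho^{-4}$. Put $x^{(\rho)}=\sqrt{\rho/2}\;x\mathbf 1_{E_\rho}$. By Cauchy--Schwarz,
\[
\big(\E\ip{x^{(\rho)},v}^4\big)^2\preceq(\rho/2)^4\Pr(E_\rho)\,\E\ip{X,v}^8\preceq\|v\|^8 ,
\]
and in the same way $\E\|x^{(\rho)}\|^4\le r^2$. So $x^{(\rho)}$ satisfies \eqref{eq:hyp} with $K=1$ and $R=\rho^2r$. Its parameter $B_0$ is
\[
O\Big(\sqrt{n(k+r)}+\rho n\Delta^{1/4}+\rho^2r(k/\ell)^{1/3}\Big)=O(\rho n\e),
\]
where we used $(\rho r)^3k/\ell\le8n^3\Delta/\e=O(n\e)^3$. By subadditivity and scaling,
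\[
\sdp_B(x_1,\dots,x_n)\le\sum_\rho\frac2\rho\,\sdp_{\rho B/2}\big(x^{(\rho)}_1,\dots,x^{(\rho)}_n\big).
\]
There are $O(\log n)$ terms. By Lemma~\ref{lem:main}, each has expectation at most $B/\log^2(nd)$.
\end{proof}

\subsection{From Certification to Estimation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_1,\dots,x_n$ be the truncated samples before corruption. We use Talagrand's two-point inequality \cite[Theorem 3.1.1]{Tal}. It says that if a set $\mathcal E$ has product measure at least $1/2$, then with probability $1-4\cdot2^{-j}$ there are two points of $\mathcal E$ such that all but fewer than $j$ coordinates of a random point agree with one of them.

Take $j=k+3$ and $\mathcal E=\{\sdp_B\le B/8\}$, which has measure at least $1/2$ by Lemma~\ref{lem:typical}. Discard the disagreeing coordinates and the corrupted ones. With probability $1-2^{-k-1}$ this leaves a set $I^*$ that omits at most $4k$ indices, on which $y_i=x_i$, and with $\val(\mathbf 1_{I^*})\le B/4$ by subadditivity. So the minimizer has $\val(\omega)\le B/4$. Consequently $I$ omits at most $t$ indices, and $\val(\mathbf 1_I)\le B/2$.

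Every subset of $I$ or of $I^*$ of size at most $t$ has $\|\sum y_iy_i^\top\|\le B/2$. Otherwise, since $R_0\le B/2$, a minimal violating subset would have norm in $(B/2,B]$. It would then give a true solution of \eqref{eq:axioms} with value above $B/2$. Applying this to $I\setminus I^*$ and $I^*\setminus I$ gives
\begin{equation}\label{eq:close}
\Big\|\sum_Iy_iy_i^\top-\sum_{I^*}x_ix_i^\top\Big\|\le B .
\end{equation}
For unit $v$, let $f_v(x)=\min(\ip{x,v}^2,B/t)$. Fewer than $t$ indices of $I^*$ have $\ip{x_i,v}^2>B/t$. Therefore
\begin{equation}\label{eq:clip}
\Big|\sum_{I^*}\ip{x_i,v}^2-\sum_{i\le n}f_v(x_i)\Big|\le B,\qquad
0\le\E\ip{x,v}^2-\E f_v(x)\le\frac tB=O(\e).
\end{equation}
Let $\Omega=\sup_v|\frac1n\sum_if_v(x_i)-\E f_v(x)|$. Symmetrization and contraction \cite{LT}, followed by the matrix Bernstein inequality \cite{Tro}, give
\[
\E\Omega\le4\,\E\Big\|\frac1n\sum_i\pm x_ix_i^\top\Big\|\lesssim\sqrt{r/n}+R_0/n\lesssim\e ,
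\]
where the signs are independent and uniform. The functions $f_v$ have range $[0,B/t]$ and variance at most $1$. So Bousquet's inequality \cite{Bou} gives $\Omega\le2\E\Omega+O(\sqrt{k/n}+Bk/(tn))\lesssim\e$ with probability $1-2^{-k-1}$. Combining this with \eqref{eq:bias}, \eqref{eq:close} and \eqref{eq:clip} proves the theorem.
\end{proof}

\section{Roadblock to Better Tradeoffs: Rare Planted Spikes}\label{sec:lower}

The term $\sqrt{k/n}$ is necessary already for Gaussians. We show that for $k\ge d$ the other term in Theorem~\ref{thm:main} is necessary for low-degree tests. Here $\ell$ is any positive integer, $r=d$, $L$ is a large constant, and $d\to\infty$.

\begin{theorem}\label{thm:lower}
Let $d\le k\le n\le d^{O(1)}$ and $\Delta_0=k^2d^2/(n^3\ell)$. Put $\e=\Delta_0^{1/6}$ for the certifiable class and $\e=\Delta_0^{1/4}$ for the nice class, and assume $\sqrt{k/n}\le\e\le1$. There are laws \textsc{null} and \textsc{planted} on $(\R^d)^n$ with the following properties.
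\begin{enumerate}
\item Suppose an estimator has error $o(\e/\log^3n)$ with probability $1-2^{-k}$, on uncorrupted samples from every distribution in the class with $\|\Sigma\|\le1$. Then its output distinguishes \textsc{null} from \textsc{planted} with probability $1-o(1)$.
\item Every polynomial $f$ of degree at most $\ell$ has $|\E_{\textsc{planted}}f-\E_{\textsc{null}}f|\le o(1)\cdot(\E_{\textsc{null}}f^2)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(p,\alpha_0)=(\e^2,1)$ in the certifiable case and $(p,\alpha_0)=(1,\e)$ in the nice case. Put $\eta_0=k/(pn)$ and $\lambda_0=\alpha_0/\eta_0$. The hypotheses give $\eta_0\le\alpha_0^2\le1$ and
\begin{equation}\label{eq:params}
pn\,\eta_0^2\lambda_0^4\,\ell=d^2,\qquad\lambda_0^2\ell\le d^2/k\le d .
\end{equation}
The inequality follows from the equation because $\eta_0\lambda_0^2\ge1$. Set $\eta=\eta_0/(12\log_2n)$, $\alpha=\alpha_0/\log^3n$ and $\lambda=\alpha/\eta$.

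For a unit vector $v$ and $\gamma\in[0,1]$, define a distribution $\mathcal D_{v,\gamma}$ as follows. With probability $1-p$, output a standard Gaussian vector. Otherwise output $p^{-1/4}z$, where $z$ is standard Gaussian on $v^\perp$ and, independently,
\[
\ip{z,v}=\sqrt{1-\alpha}\,g+\sqrt\lambda\,\xi .
\]
Here $g\sim\mathcal N(0,1)$, and $\xi$ is a random sign with probability $\gamma$ and zero otherwise. Under \textsc{planted}, $v$ is uniform on the sphere and the samples are i.i.d.\ from $\mathcal D_{v,\eta}$. Under \textsc{null} they are i.i.d.\ from the mixture $\mathcal D_0$ in which $z$ is standard Gaussian. All covariances below have norm at most $5/4$, and we ignore the rescaling by a constant that brings them below $1$.

\emph{Part 1.} Both $\mathcal D_0$ and $\mathcal D_{v,\eta^4}$ belong to the class. To see this, note that in a basis containing $v$, the vector $z$ has independent symmetric coordinates with bounded $8$th moments. Comparing coefficients gives $\E\ip{z,a}^{2j}\preceq O(1)\|a\|^{2j}$ for $j=2,4$. The scaling $p^{-1/4}$ keeps the fourth moment of the mixture bounded, and its covariance is $\succeq\Id/2$.

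The covariances of these two distributions differ by $\sqrt p\,\alpha(1-\eta^3)vv^\top$, which has norm $\Omega(\e/\log^3n)$. Under \textsc{planted}, with probability $1-o(1)$, at most $2pn\eta=k/(6\log_2n)$ samples have $\xi\ne0$. On that event the likelihood ratio of the latent variables, relative to sampling from $\mathcal D_{v,\eta^4}$, is at most $n^{3k/(6\log_2n)}=2^{k/2}$. So under \textsc{planted} the output is close to the covariance of $\mathcal D_{v,\eta^4}$, except with probability $2^{-k/2}+o(1)$. Thresholding its distance from the covariance of $\mathcal D_0$ gives the test.

\emph{Part 2.} Let $\mathrm{He}_j$ be the Hermite polynomials, and let $\varphi(s)=\sum_j(\E\,\mathrm{He}_j(\ip{z,v}))^2s^j/j!$, where $z$ is as in $\mathcal D_{v,\eta}$. We have
\[
\sum_j\frac{\E\,\mathrm{He}_j(\ip{z,v})}{j!}s^j=e^{-\alpha s^2/2}\Big(1+\eta\big(\cosh(\sqrt\lambda s)-1\big)\Big).
\]
The odd coefficients and that of $s^2$ vanish. For $i\ge2$ the coefficient of $s^{2i}$ is at most $\eta\lambda^i/i!$ in absolute value, by $\alpha=\eta\lambda$ and $(2a)!\ge2^aa!$. So the coefficient of $s^j$ in $\varphi$ is at most $\eta^2(2\lambda)^j$ for $j\ge4$. Hence $\varphi(s)-1\le32\eta^2\lambda^4s^4$ for $0\le s\le1/(4\lambda)$.

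Condition on the set of samples that come from the second mixture component. It has the same law under both hypotheses, and its size $N$ is binomial with parameters $n,p$. Given this set, \textsc{null} is Gaussian. Expanding $f$ in Hermite polynomials and applying Cauchy--Schwarz, as in \cite{MaW}, shows that the squared ratio in Part 2 is at most
\[
\sum_{j=4}^{\ell}\E\ip{v,v'}^j\cdot[s^j]\,\E\varphi(s)^N\le\sum_{j=4}^\ell(j/d)^{j/2}\,[s^j]\exp\big(pn(\varphi(s)-1)\big).
\]
Here $v'$ is an independent copy of $v$, and $[s^j]$ extracts a coefficient. All coefficients are nonnegative, so we may bound the $j$th one by evaluating at $s=\sqrt{j/d}\,\log n$. By \eqref{eq:params} and $\lambda=O(\lambda_0/\log^2n)$, this point has $4\lambda s\le1$ and $32pn\eta^2\lambda^4s^4\le j$. So the $j$th term is at most $(e/\log n)^j$, and the sum is $o(1)$.
\end{proof}

\appendix
\section{Linear Algebra and Probability Results}\label{app}

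\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
For a random matrix $A$, write $\|A\|_{(q)}=(\E\Tr|A|^q)^{1/q}$. The matrix Rosenthal inequality \cite[Corollary 7.4]{MJCFT} implies that for $q\ge3$ and independent positive semidefinite $P_i$,
\[
\Big\|\sum_iP_i\Big\|_{(q)}\le2\Big\|\sum_i\E P_i\Big\|_{(q)}+4q\Big(\sum_i\|P_i\|_{(q)}^q\Big)^{1/q}.
\]
Let $\mathcal K=\sum_p(n/s)^{s-p}\mathcal K_p$. Since $h\preceq\mathcal K_s$, we may restrict to the range of $\mathcal K$ and conjugate, so that $\mathcal K=\Id$.

Add samples to reach a total of $sn'$, where $n'=\lceil n/s\rceil\le2n/s$, and split them at random into $s$ groups of size $n'$. A given $s$-set meets every group with probability at least $s!/s^s\ge e^{-s}$. By the triangle inequality, $\|\sum_Jh(x_J)\|_{(q)}$ is at most $e^s$ times the norm of the sum over sets with one element in each group of a fixed partition.

Apply Rosenthal's inequality to each group in turn, conditionally on the others. With $\E_{P^c}$ the expectation over the arguments outside $P$, and $N$ the size of the matrices, this bounds the last norm by
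\[
\sum_{P\subseteq[s]}(2n')^{s-|P|}\,(4qn^{1/q})^{|P|}\,\|\E_{P^c}h\|_{(q)}\le N^{1/q}\,(4+4qn^{1/q})^s .
\]
Take $q=\lceil10\log(nd)\rceil$, so that $N^{1/q}=e^{O(s)}$, and apply Markov's inequality to the $q$th moment. It is important here that $q$ does not grow with $s$.
\end{proof}

Estimates like Lemma~\ref{lem:few} are well known; see \cite{Tik,AZ}. We include a short proof based on the perceptron argument \cite{Nov}.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Fix $\lambda=2^{-j}R\ge R/(2n)$, with $j\geq0$ an integer. For a unit vector $u$ let $I_\lambda=\{i:\ip{x_i,u}^2\ge\lambda\}$, and choose signs so that $\ip{x_i,u}\ge\sqrt\lambda$ on $I_\lambda$. Start with $z=0$. While some $i\in I_\lambda$ has $\ip{x_i,z}\le\frac12\sqrt\lambda\|z\|$, add $x_i$ to $z$.

If $\|z\|\ge2R/\sqrt\lambda$, a step increases $\|z\|$ by at most $\frac34\sqrt\lambda$. Otherwise the step ends with $\|z\|\le3R/\sqrt\lambda$. After $p$ steps, therefore,
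\[
p\sqrt\lambda\le\ip{z,u}\le3R/\sqrt\lambda+\tfrac34p\sqrt\lambda .
\]
So the process stops within $12R/\lambda$ steps, and then $|\ip{x_i,z}|>\frac12\sqrt\lambda\|z\|$ for all $i\in I_\lambda$.

There are at most $(2n+1)^{12R/\lambda}$ formal signed sums $z$. For each of them, the samples not used in the sum satisfy the last inequality independently, with probability at most $16/\lambda^2$. By the Chernoff and union bounds, with high probability $|I_\lambda|\lesssim n/\lambda^2+R/\lambda$ for all $u$ and all of the $O(\log n)$ values of $\lambda$. Terms below the smallest $\lambda$ contribute at most $R$ in total. Hence for every $I$ and every unit $u$,
\[
\sum_{i\in I}\ip{x_i,u}^2\le R+\sum_\lambda2\lambda\min(|I|,|I_\lambda|)\lesssim R+\sqrt{n|I|}.\qedhere
\]
\end{proof}

\end{document}
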